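\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\vs}{\varsigma}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the multiwell Liouville theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jerrard and Lorent proved that if the gradient of a map $u:\Omega\subset\R^n\to\R^n$ is close to a suitable union of wells $K=\bigcup_{i=1}^m SO(n)A_i$, and if the interfacial energy of $u$ is small, then away from the boundary $Du$ is close to a single well, with a sharp rate. We give a short proof, for all dimensions and exponents and under each of their hypotheses on the wells. It uses no degree theory, no currents and no perimeter or capacity estimates. These are replaced by an ordinary differential equation and one integration by parts against an explicit cutoff function.
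\end{abstract}

\maketitle

\section{Introduction}

By a classical theorem of Liouville, a smooth map on a connected domain with gradient in $SO(n)$ is a rigid motion. Friesecke, James and M\"uller \cite{FJM} found the optimal quantitative form of this statement: if $U\subset\R^n$ is a bounded connected Lipschitz domain and $1<p<\infty$, then
\begin{equation}\label{fjm}
\min_{R\in SO(n)}\int_U|Du-R|^p\,dx\le C(U,p)\int_U d^p(Du,SO(n))\,dx
\end{equation}
for all $u\in W^{1,p}(U;\R^n)$, where $d$ is the Euclidean distance. (For $p\neq2$ see \cite{CS} or \cite[Theorem 3.1]{Co}.) The estimate extends to two strongly incompatible wells \cite{CM,DS}. It fails for wells with a rank-$1$ connection, because of laminates. A laminate that reaches the interior of the domain needs a definite amount of interface, however, and so some rigidity survives under a bound on second derivatives. The purpose of this paper is to give a short proof of the following theorem of Jerrard and Lorent \cite{JL}.

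\begin{theorem}\label{T1}
Let $1\le p,q<\infty$ and $K=\bigcup_{i=1}^mSO(n)A_i$, where $A_1,\dots,A_m\in\R^{n\times n}$ are invertible. Assume either that $m=2$, or that every index $i$ admits a unit vector $v_i$ with one of the two properties
\begin{gather}
|A_iv_i|>|A_jv_i|\quad\text{for all }j\ne i,\label{h1}\\
|v_i^TA_i^{-1}|>|v_i^TA_j^{-1}|\ \text{ and }\ \det A_i\det A_j>0\quad\text{for all }j\neq i.\label{h2}
\end{gather}
Let $\Omega\subset\R^n$ be bounded and open, and let $\Omega'\subset\subset\Omega$ be connected. Then there are constants $a\in(0,1)$ and $M$, depending only on $K,\Omega,\Omega',p,q$, with the following property. If $u\in W^{1,p}\cap W^{2,q}(\Omega;\R^n)$, $\vs\in(0,1]$ and
\begin{equation}\label{energy}
\frac1\vs\int_\Omega d^p(Du,K)+\vs^q|D^2u|^q\,dx\le a,
\end{equation}
then for some $i$
\begin{equation}\label{c1}
\int_{\Omega'}d^p(Du,SO(n)A_i)\,dx\le M\vs^{1/p}.
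\end{equation}
If $p>1$, then moreover some $R\in SO(n)A_i$ satisfies
\begin{equation}\label{c2}
\int_{\Omega'}|Du-R|^p\,dx\le M\vs^{1/p}.
\end{equation}
\end{theorem}

\begin{remark}\label{R1}
In the arXiv version of \cite{JL}, hypothesis \eqref{h2} is printed with $v_j$ for $v_i$ on the right, and without the condition on determinants. The proof there takes all determinants to be positive (see the choice of $\sigma$ in its Section 2.1), and then that condition is automatic. In Section \ref{S:sign} we show that the theorem is false if the condition is dropped. Under \eqref{h1}, and for $m=2$, we allow determinants of any sign.
\end{remark}

The first result of this type is due to Lorent \cite{L}, for bi-Lipschitz maps and two wells of equal determinant in the plane. Conti and Schweizer \cite{CS} obtained the sharp rate for general planar maps and two wells of positive determinant. We know of two proofs in higher dimensions: that of \cite{JL}, and that of Chermisi and Conti \cite{CC}, who prove the $L^1$ estimate under hypothesis \eqref{h1}. Both construct a Lipschitz truncation that alters $u$ only on a set of small perimeter, and combine it with one-well rigidity and Brouwer degree to invert $u$ on a large set. Hypothesis \eqref{h2}, which is needed for general pairs of wells, is treated in \cite{JL} by a second and longer argument that relies on slicing and decomposing integral currents. A two-well estimate of a different kind, with an additional anisotropic penalization, was proved by Davoli and Friedrich \cite{DF}.

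\subsection{Ingredients of the proof}

Put $\ep=\vs^{1/p}$, and suppose that $SO(n)$ is the well near which $Du$ mostly lies. As in \cite{CS,CC,JL}, the argument has two stages. The first is to show that
\begin{equation}\label{goal}
|u(x)-u(y)|=|x-y|+O(\ep)\quad\text{for most pairs }(x,y).
\end{equation}
In those papers, the upper bound comes from following a segment in the domain, and the lower bound from following the preimage of a segment in the target. We keep this idea, but we never prove that $u$ is injective. We simply solve $\dot\gamma=Du(\gamma)^{-1}h$ inside the majority phase. A flow is automatically injective, and this one nearly preserves volume, so Fubini's theorem applies to its trajectories just as it does to straight lines. Both bounds in \eqref{goal} then follow from one computation, given in Section \ref{S:pairs}.

From \eqref{goal} we deduce in Section \ref{S:lip} that, after a rigid motion, the usual Lipschitz truncation $w$ of $u$ satisfies $w(x)=x+O(\ep)$ outside a set $Z$. The measure of $Z$ is small, but need not be $O(\ep)$. The second stage, in Section \ref{S:proof}, is to control the minority phases even inside $Z$. For a vector $h$ and a cutoff function $\phi$, integration by parts gives
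\begin{align*}
\int\phi\,\big(h\cdot Dw\,h-|h|^2\big)&=-\int h\cdot(w-x)\,\partial_h\phi,\\
\int\phi(w)\big(|h|^2\det Dw-h\cdot(\adj Dw)h\big)&=-\int h\cdot(w-x)\,(\partial_h\phi)(w)\det Dw,
\end{align*}
where $\partial_h=h\cdot\nabla$. Under \eqref{h1} the first bracket has one sign on $K$ and is nonzero on the minority wells, for an open set of vectors $h$. Under \eqref{h2} the same is true of the second bracket. The right-hand sides are $O(\ep)$ as soon as $\partial_h\phi$ vanishes on $Z$, respectively on $w(Z)$. So all we need is a supply of such cutoff functions, and we construct them in the next subsection.

The first bracket is the null Lagrangian of \cite[Lemma 1]{JL}, where it is integrated along segments ending at the vertices of a simplex. The second formula is an instance of the divergence identities used in the study of weak invertibility, see for example \cite{HM}. Lemmas \ref{L:major} and \ref{L:lin} below are variants of steps in \cite{JL}, and we prove them in full. Section \ref{S:sign} can be skipped if all determinants are positive.

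\subsection{Cutoff functions adapted to a small set}

We average over segments whose endpoints avoid the given set. (Averages over segments are a familiar way of prescribing a divergence, as in Bogovski\u{\i}'s formula.) What matters below is that \eqref{phi2} holds at \emph{every} point, including the points of $E$. Here $B_r$ is the open ball of radius $r$ about the origin.

\begin{lemma}\label{L:cut}
Let $\eta>0$, and let $E\subset\R^n$ be a compact set of measure at most $\eta$. There are functions $\phi_h\in C_c^\infty(B_{1/2};[0,1])$, depending smoothly on $h\in\R^n$, such that
\begin{gather}
|\partial_h\phi_h|\le1,\qquad\partial_h\phi_h=0\ \text{ on }E,\label{phi1}\\
\int_{B_{1/4}}(1-\phi_h(\xi))\,dh\le6\,\eta^{\frac1{n+1}}\quad\text{for every }\xi\in B_{1/4}.\label{phi2}
\end{gather}
\end{lemma}

\begin{proof}
Take $g\in C_c^\infty(B_{1/2}\setminus E;[0,1])$ with $\int_{B_{1/2}}(1-g)\le2\eta$, and set
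\[
\phi_h(\xi):=\int_0^1g(\xi-th)\,g(\xi+(1-t)h)\,dt.
\]
This function is supported in the convex hull of the support of $g$. On the integrand $\partial_h$ acts as $-d/dt$, so
\[
\partial_h\phi_h(\xi)=g(\xi)\big(g(\xi+h)-g(\xi-h)\big),
\]
which gives \eqref{phi1}. For $\xi\in B_{1/4}$ and $0<t\le1$, a change of variables shows that $\int_{B_{1/4}}(1-g(\xi\pm th))\,dh\le\min\{1,2\eta t^{-n}\}$. Since $1-\alpha\beta\le(1-\alpha)+(1-\beta)$ for $\alpha,\beta\in[0,1]$, the integral in \eqref{phi2} is at most $2\int_0^1\min\{1,2\eta t^{-n}\}\,dt$. Splitting at $t=\eta^{1/(n+1)}$ gives \eqref{phi2}.
\end{proof}

\section{Preliminaries}

\subsection{Notation and standard facts}

We write $|E|$ for Lebesgue measure and $\adj F$ for the adjugate matrix, so that $F\adj F=(\det F)I$. We may assume that the wells are distinct. Constants denoted by $C$, or implied by $O(\cdot)$, may depend on $n,K,p,q$ and the domains, but not on $u,a,\vs,\ep$ or the parameter $\sigma$ introduced below.

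Estimate \eqref{fjm} is used only to pass from \eqref{c1} to \eqref{c2}. We use two other standard facts. The first is the Piola identity $\dv((\adj Dz)h)=0$ (see for example \cite[Lemma 3.3]{Co}): if $z:B_1\to\R^n$ and $\zeta:B_1\to\R$ are Lipschitz and $\zeta$ has compact support, then
\begin{equation}\label{piola}
\int_{B_1}\nabla\zeta\cdot(\adj Dz)h\,dx=0\quad\text{for all }h\in\R^n.
\end{equation}
The second is the classical Lipschitz truncation \cite[Proposition A.1]{FJM}: for $u\in W^{1,1}(B_1;\R^n)$ and $\lambda>0$ there is a $C(n)\lambda$-Lipschitz map $u_\lambda$ on $\overline B_1$ with
\begin{equation}\label{trunc}
\lambda\,|\{u\ne u_\lambda\}|+\int_{B_1}|Du-Du_\lambda|\,dx\le C(n)\int_{\{|Du|>\lambda\}}|Du|\,dx.
\end{equation}

\subsection{The majority phase}

The next lemma is the only place where the bound on second derivatives is used.

\begin{lemma}\label{L:major}
Let $\Omega$ be a bounded connected smooth domain, and let $\sigma>0$ be less than half the distance between any two wells. There is $a\in(0,1)$ such that, if $u\in C^\infty(\overline\Omega;\R^n)$ satisfies \eqref{energy} and $\ep=\vs^{1/p}\le1$, then for some $i$ and some smooth $\chi:\Omega\to[0,1]$,
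\[
d(Du,SO(n)A_i)\le\sigma\ \text{ on }\{\chi<1\},\qquad
\int_\Omega\chi+|D\chi|+\frac{d(Du,K)}\ep\,dx\le\sigma.
\]
\end{lemma}

\begin{proof}
Fix smooth functions $\psi_i:\R^{n\times n}\to[0,1]$ that equal $0$ where $d(\cdot,SO(n)A_i)\le\sigma/2$ and $1$ where $d(\cdot,SO(n)A_i)\ge\sigma$. Put $\chi_i=\psi_i(Du)$. At points where $D\chi_i\ne0$ we have $d(Du,K)\ge\sigma/2$, and hence
\[
\vs|D^2u|\le1+\vs^q|D^2u|^q\le(2/\sigma)^pd^p(Du,K)+\vs^q|D^2u|^q.
\]
So $\int_\Omega|D\chi_i|\le C_\sigma a$ for every $i$. By H\"older's inequality, $\int_\Omega d(Du,K)\le Ca^{1/p}\ep$. For small $a$ it follows that $d(Du,K)\le\sigma/2$ on at least half of $\Omega$, so that some $\chi_i$ vanishes on a set of measure at least $|\Omega|/(2m)$. For this $i$, Poincar\'e's inequality gives $\int_\Omega\chi_i\le C\int_\Omega|D\chi_i|$. Take $\chi=\chi_i$ and $a$ small.
\end{proof}

A change of variables will reduce the theorem to the following situation. One of the wells of $K$ is $SO(n)$, the maps $u:\overline B_6\to\R^n$ and $\chi:\overline B_6\to[0,1]$ are smooth, and
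\begin{equation}\label{A}
\begin{gathered}
d(Du,SO(n))\le\sigma\quad\text{on }U:=\{x\in B_6:\chi(x)<1\},\\
\int_{B_6}\chi+|D\chi|+\frac{d(Du,K)}\ep\,dx\le\sigma,\qquad0<\ep\le\sigma.
\end{gathered}
\end{equation}
Whenever we assume \eqref{A}, it is understood that $\sigma$ is sufficiently small in terms of $n$ and $K$.

\section{Non-stretching and non-shrinking pairs}\label{S:pairs}

\begin{proposition}\label{P:pairs}
Assume \eqref{A}. Then
\begin{equation}\label{pairs}
\big|\,|u(x)-u(y)|-|x-y|\,\big|\le4\ep
\end{equation}
for all $(x,y)\in B_1\times B_1$ outside a set of measure at most $C\sigma$.
\end{proposition}

\begin{proof}
Write $\delta=d(Du,K)$. In $U$ we have $\delta=d(Du,SO(n))\le\sigma$. Hence $\det Du=1+O(\sigma)$ there, and both $Du$ and $(Du)^{-1}$ have operator norm at most $1+2\delta\le2$. Let $\Phi$ be either the identity map or $u$. It suffices to prove, for each of the two choices, that
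\begin{equation}\label{both}
\max\{|y-x|,\,|u(y)-u(x)|\}\le|\Phi(y)-\Phi(x)|+4\ep
\end{equation}
for all $(x,y)\in B_1\times B_1$ outside a set of measure at most $C\sigma$.

{\em Step 1}. For $x\in U$ and $h\in B_2$, let $\gamma_t=\gamma_t(x,h)$, $0\le t<\tau(x,h)$, be the maximal solution in the open set $U$ of
\[
\dot\gamma_t=D\Phi(\gamma_t)^{-1}h,\qquad\gamma_0=x.
\]
For $x\notin U$ put $\tau=0$. The map $\gamma_t$ is smooth on the open set $\{\tau>t\}$, and
\begin{equation}\label{line}
\Phi(\gamma_t)=\Phi(x)+th.
\end{equation}
The map $x\mapsto\gamma_t(x,h)$ is injective by uniqueness for the differential equation, and $h\mapsto\gamma_1(x,h)$ is injective by \eqref{line}. Both have Jacobian $1+O(\sigma)$, because differentiating \eqref{line} gives $D_x\gamma_t=D\Phi(\gamma_t)^{-1}D\Phi(x)$ and $D_h\gamma_1=D\Phi(\gamma_1)^{-1}$.

{\em Step 2}. Let $f=4|D\chi|+\delta/\ep$, and define
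\[
J(x,h):=\chi(x)+\int_0^{\min\{\tau,1\}}f(\gamma_t)\,dt,\qquad
\Gamma:=\{(x,h)\in B_1\times B_2:J(x,h)<1\}.
\]
Changing variables by $x\mapsto\gamma_t$ for fixed $t$ and $h$, we find that
\[
\int_{B_1\times B_2}J\,dx\,dh\le C\int_{B_6}(\chi+f)\,dx\le C\sigma.
\]
Therefore $|\Gamma|\ge|B_1||B_2|-C\sigma$.

Let $(x,h)\in\Gamma$. Then $x\in U$. Since $|\dot\gamma_t|\le4$, for $t<\min\{\tau,1\}$ we have $|\gamma_t|\le5$ and $\chi(\gamma_t)\le J(x,h)<1$. So this part of the trajectory stays in a compact subset of $U$, and maximality forces $\tau>1$. Put $y=\gamma_1$. The curves $\gamma_t$ and $u(\gamma_t)$, $0\le t\le1$, have speed at most $(1+2\delta(\gamma_t))|h|$, and $\int_0^1\delta(\gamma_t)\,dt<\ep$. Thus both have length at most $|h|+4\ep$. As $h=\Phi(y)-\Phi(x)$, the pair $(x,y)$ satisfies \eqref{both}.

{\em Step 3}. By Step 1, the map $(x,h)\mapsto(x,y)$ is injective with Jacobian $1+O(\sigma)$, so the image of $\Gamma$ has measure at least $|B_1||B_2|-C\sigma$. By Step 2, this image lies in
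\[
\{(x,y):x\in B_1,\ |y-x|<2+4\ep\}.
\]
The latter set contains $B_1\times B_1$ and has measure at most $|B_1||B_2|+C\sigma$. Hence the image of $\Gamma$ covers $B_1\times B_1$ up to measure $C\sigma$.
\end{proof}

\section{Lipschitz approximation}\label{S:lip}

A map that nearly preserves most distances is near an isometry at most points. This is elementary linear algebra, and is proved in the Appendix as Lemma \ref{L:lin}. We now combine it with the truncation \eqref{trunc}.

\begin{proposition}\label{P:lip}
Assume \eqref{A}. There are a $C$-Lipschitz map $w:\overline B_1\to\R^n$, a matrix $Q\in SO(n)$ and a compact set $Z\subset\overline B_1$ with $|Z|\le C\sigma$ such that
\begin{enumerate}
\item[(i)] $|w(x)-x|\le C\ep$ for $x\notin Z$, and $|w(x)-x|\le C\sigma^{1/n}$ for all $x$;
\item[(ii)] $\int_{B_1}|Du-Q\,Dw|+d(Dw,K)\,dx\le C\ep$.
\end{enumerate}
\end{proposition}

\begin{proof}
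By Proposition \ref{P:pairs} and Lemma \ref{L:lin}, there are $Q\in O(n)$, $b\in\R^n$ and a constant $C_0$ such that $|u(x)-Qx-b|<C_0\ep$ outside a subset of $B_1$ of measure at most $C\sigma$. Take $\lambda=2\max_{F\in K}|F|$. Then $|Du|\le2d(Du,K)$ where $|Du|>\lambda$, so the right-hand side of \eqref{trunc} is at most $C\ep$. Define
\[
w:=Q^T(u_\lambda-b),\qquad Z:=\{x\in\overline B_1:|w(x)-x|\ge C_0\ep\}.
\]
Then $|Z|\le C\sigma$. Hence every point of $\overline B_1$ is within $C\sigma^{1/n}$ of $B_1\setminus Z$, and (i) follows because $w$ is $C$-Lipschitz.

Suppose that $\det Q=-1$. By \eqref{A} and \eqref{trunc}, outside a set of measure $C\sigma$ the matrix $Dw$ is within $\sigma$ of an orthogonal matrix of determinant $-1$. Such a matrix has trace at most $n-2$, so $\int_{B_1}\dv(w-x)\le-2|B_1|+C\sigma$. But this integral is $O(\sigma^{1/n})$ by (i) and the divergence theorem, a contradiction. Thus $Q\in SO(n)$. In particular $d(Dw,K)=d(Du_\lambda,K)$, and (ii) follows from \eqref{trunc} and \eqref{A}.
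\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S:proof}

We first deduce the theorem from its local form, which we prove afterwards.

\begin{proposition}\label{P:local}
Let $K$ be as in Theorem \ref{T1}, with $A_i=I$ for some $i$, and assume \eqref{A}. Then $\int_{B_{1/8}}d(Du,SO(n))\,dx\le C\ep$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T1}]
Choose connected smooth domains with $\Omega'\subset\Omega_1\subset\subset\Omega_2\subset\subset\Omega$, and let $\ep=\vs^{1/p}$. It is enough to find $i$ such that
\begin{equation}\label{L1}
\int_{\Omega_1}d(Du,SO(n)A_i)\,dx\le M_1\ep,
\end{equation}
with $M_1$ independent of $u$ and $\vs$. Indeed, $d^p(F,SO(n)A_i)\le C\,d(F,SO(n)A_i)+C\,d^p(F,K)$ for all $F$, and $\vs\le\ep$. So \eqref{L1} gives \eqref{c1} on $\Omega_1$, and then \eqref{fjm}, applied to $u\circ A_i^{-1}$ on $A_i\Omega_1$, gives \eqref{c2}.

Mollifications of $u$ converge to $u$ in $W^{1,p}\cap W^{2,q}(\Omega_2)$, and there are only finitely many indices $i$. At the cost of a factor $2$ in $a$, we may therefore assume that $u$ is smooth on $\overline\Omega_2$ and satisfies \eqref{energy} there. For $\sigma$ to be fixed shortly, let $a,i,\chi$ be given by Lemma \ref{L:major} on $\Omega_2$. The left-hand side of \eqref{L1} is at most $C$, so if $\ep>\sigma$ then \eqref{L1} holds with $M_1=C/\sigma$. Let $\ep\le\sigma$.

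Cover $\overline\Omega_1$ by finitely many ellipsoids $x_k+rA_i^{-1}B_{1/8}$ such that $x_k+rA_i^{-1}\overline B_6\subset\Omega_2$. The cover depends only on $A_i$ and the domains. The functions
\[
r^{-1}u(x_k+rA_i^{-1}x),\qquad\chi(x_k+rA_i^{-1}x)
\]
satisfy \eqref{A} for the set $KA_i^{-1}$, with $C\sigma$ in place of $\sigma$. This set again satisfies the hypotheses of the theorem: replace each $v_j$ by a multiple of $A_iv_j$ in case \eqref{h1}, and of $A_i^{-T}v_j$ in case \eqref{h2}. Fix $\sigma$ so small that Proposition \ref{P:local} applies, whichever $i$ occurs. Summing its conclusion over $k$ gives \eqref{L1}.
\end{proof}

To treat the two identities of the Introduction together, we evaluate the cutoff function at $x+\Theta(w(x)-x)$, where $\Theta$ is a matrix. Only $\Theta=0$ and $\Theta=I$ are needed for wells of positive determinant. Given $\Theta$ and an open ball $H\subset B_{1/4}$, define
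\[
N_h(F):=h\cdot(F-I)\adj\big(I+\Theta(F-I)\big)h,\qquad P(F):=\int_H|N_h(F)|\,dh.
\]
We call $(\Theta,H)$ \emph{admissible} if there is a sign $s\in\{\pm1\}$ such that $sN_h(F)\ge0$ for all $h\in H$ and $F\in K$.

\begin{lemma}\label{L:ibp}
Let $(\Theta,H)$ be admissible. Assume \eqref{A}, and let $w$ be as in Proposition \ref{P:lip}. Then $\int_{B_{1/8}}P(Dw)\,dx\le C\ep$. Here $C$ and the required smallness of $\sigma$ also depend on $(\Theta,H)$.
\end{lemma}

\begin{proof}
The map $z(x):=x+\Theta(w(x)-x)$ is $C$-Lipschitz, so $E:=z(Z)$ is compact and $|E|\le C\sigma$. Let $\phi_h$ be given by Lemma \ref{L:cut}. By Proposition \ref{P:lip}(i) we may assume that $|z(x)-x|\le1/8$. Then $\phi_h(z)$ has compact support in $B_1$, and $z(B_{1/8})\subset B_{1/4}$. For $h\in H$, the choice $\zeta=\phi_h(z)\,h\cdot(w-x)$ in \eqref{piola} yields
\begin{equation}\label{ibp}
\int_{B_1}\phi_h(z)\,N_h(Dw)\,dx=-\int_{B_1}h\cdot(w-x)\,(\partial_h\phi_h)(z)\det Dz\,dx.
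\end{equation}
By \eqref{phi1} and Proposition \ref{P:lip}(i), the last integrand vanishes on $Z$ and is $O(\ep)$ elsewhere. The function $|N_h|-sN_h$ vanishes on $K$ and is Lipschitz on bounded sets, uniformly in $h$. Thus $|N_h(Dw)|\le sN_h(Dw)+C\,d(Dw,K)$, and \eqref{ibp} and Proposition \ref{P:lip}(ii) imply that
\begin{equation}\label{oneh}
\int_{B_1}\phi_h(z)\,|N_h(Dw)|\,dx\le C\ep\quad\text{for every }h\in H.
\end{equation}
Since $N_h(F)$ is a quadratic form in $h$, and all norms on quadratic forms are equivalent, $\sup_{h\in H}|N_h(F)|\le CP(F)$ for all $F$. So by \eqref{phi2}, almost everywhere in $B_{1/8}$,
\[
\int_H\phi_h(z)\,|N_h(Dw)|\,dh\ge\big(1-C\sigma^{\frac1{n+1}}\big)P(Dw)\ge\tfrac12P(Dw).
\]
The lemma follows on integrating \eqref{oneh} over $H$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:local}]
{\em Step 1}. We claim that there are finitely many admissible pairs, depending only on $K$, whose functions $P_1,\dots,P_l$ have no common zero on the compact set $K':=K\setminus SO(n)$.

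If the well $SO(n)$ satisfies \eqref{h1}, there is a ball $H\subset B_{1/4}$ such that $|Fh|<|h|$ for $h\in H$ and $F\in K'$. With $\Theta=0$,
\[
N_h(F)=h\cdot Fh-|h|^2
\]
is nonpositive on $SO(n)$ and negative on $K'$. If it satisfies \eqref{h2}, there is a ball $H\subset B_{1/4}$ such that $|h^TF^{-1}|<|h|$ and $\det F>0$ for $h\in H$ and $F\in K'$. With $\Theta=I$,
\[
N_h(F)=\det F\,\big(|h|^2-h^TF^{-1}h\big)
\]
is nonnegative on $SO(n)$ and positive on $K'$. In either case one pair suffices.

Finally let $m=2$, so that $K'=SO(n)A$ with $A\notin SO(n)$. If $A$ has a singular value less than $1$, we are in the first case. If it has none and $\det A>0$, then it has one greater than $1$, and we are in the second. What remains is the case where $\det A<0$ and all singular values are at least $1$. There the claim follows from Lemma \ref{L:sign} below and the compactness of $K'$.

{\em Step 2}. By the claim, $d(F,SO(n))\le C\sum_kP_k(F)$ for $F\in K$. Both sides are Lipschitz on bounded sets, so
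\[
d(Dw,SO(n))\le C\sum_kP_k(Dw)+C\,d(Dw,K).
\]
Also $d(Du,SO(n))\le d(Dw,SO(n))+|Du-Q\,Dw|$. We integrate over $B_{1/8}$ and conclude by Lemma \ref{L:ibp} and Proposition \ref{P:lip}(ii).
\end{proof}

\section{Wells of opposite orientation}\label{S:sign}

For the remaining pairs of wells we place the cutoff function halfway between the domain and the target. This choice is suggested by the Cayley transform $F\mapsto(F-I)(F+I)^{-1}$, which takes rotations to skew-symmetric matrices.

\begin{lemma}\label{L:sign}
Let $K=SO(n)\cup SO(n)A$, where $\det A<0$ and $|Av|\ge|v|$ for all $v$. For every skew-symmetric $W$, the pair $\Theta=\frac12I+W$, $H=B_{1/4}$ is admissible. For every $F\in SO(n)A$, one of these pairs has $P(F)>0$.
\end{lemma}

\begin{proof}
{\em Step 1}. Let $L(F):=I+\Theta(F-I)=\frac12(F+I)+W(F-I)$. Then
\[
L(F)v\cdot(F-I)v=\tfrac12\big(|Fv|^2-|v|^2\big).
\]
So $L(F)$ is invertible if $F$ strictly shortens all nonzero vectors, or strictly lengthens them all. Whenever it is invertible,
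\begin{equation}\label{cayley}
N_h(F)=\tfrac12\det L(F)\,\big(|Fv|^2-|v|^2\big)\quad\text{for }h=L(F)v.
\end{equation}
Note that $\det\Theta>0$, because the symmetric part of $\Theta$ is positive definite. If $F\in SO(n)$, then $\det L(tF)$ is nonzero for $0\le t<1$, and it is positive because $L(0)=\Theta^T$. If $F\in SO(n)A$, then $\det L(tF)$ is nonzero for $t>1$, and it is negative because $t^{-1}L(tF)\to\Theta F$ as $t\to\infty$. In both cases \eqref{cayley} gives $N_h(tF)\le0$ for all $h$. Letting $t\to1$, we obtain $N_h\le0$ on $K$.

{\em Step 2}. Fix $F\in SO(n)A$ and let $V=\ker(F+I)$. The matrix $F^TF-I$ is positive semidefinite and its quadratic form vanishes on $V$, so it annihilates $V$. Hence $F^T=-I$ on $V$, and $F$ maps $V^\perp$ to itself. Choose a skew-symmetric $W$ that vanishes on $V^\perp$ and has rank $2\lfloor\frac12\dim V\rfloor$. Then $L=L(F)$ acts as $-2W$ on $V$, and as the invertible map $\frac12(F+I)$ on $V^\perp$.

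Suppose that $P(F)=0$, that is, $N_h(F)=0$ for all $h$. If $\dim V$ is even, then $L$ is invertible and \eqref{cayley} shows that $F\in O(n)$. But then $\det F=(-1)^{\dim V}=1$, a contradiction. If $\dim V$ is odd, then $L$ has rank $n-1$, and $\adj L$ has rank one with range $\ker L\subset V$. So $(F-I)\adj L=-2\adj L$ has rank one. It is therefore not skew-symmetric, which is again a contradiction.
\end{proof}

We end this section with the example promised in Remark \ref{R1}. It is a folded version of the triangle construction in \cite[Remark 1]{JL}. Let $n=2$ and
\[
A_1=I,\quad A_2=\begin{pmatrix}1&0\\0&3\end{pmatrix},\quad
A_3=\begin{pmatrix}1&0\\1&-2\end{pmatrix},\quad
A_4=\begin{pmatrix}1&0\\-1&-2\end{pmatrix}.
\]
For $i=2,3,4$, condition \eqref{h1} holds with $v_i$ parallel to $(0,1)$, $(2,-1)$, $(2,1)$ respectively. For $v_1=e_2$, the numbers $|v_1^TA_j^{-1}|$ are $1,\frac13,\frac1{\sqrt2},\frac1{\sqrt2}$. Thus $i=1$ satisfies \eqref{h2} except for the condition on determinants. The map
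\[
u_0(x)=x+\max\big\{0,\ \ell+\min\{2x_2,\,-3x_2-|x_1|\}\big\}\,e_2
\]
is the identity outside a triangle of diameter $5\ell$, inside which its gradient takes the values $A_2,A_3,A_4$. Mollify $u_0$ at scale $\vs\le\ell$. The integrand in \eqref{energy} is then bounded and vanishes outside a set of area $C\ell\vs$, so for any given $a$, \eqref{energy} holds once $\ell$ is small. If $\Omega'$ is a ball containing the triangle and $\vs\to0$ with $\ell$ fixed, the left-hand side of \eqref{c1} has a positive limit for every $i$. So \eqref{c1} fails.

\section{Appendix: A linear algebra lemma}

\begin{lemma}\label{L:lin}
Let $u:B_1\to\R^n$ be continuous and $0<\ep\le1$. Suppose that \eqref{pairs} holds outside a subset of $B_1\times B_1$ of measure at most $\eta$, where $\eta>0$ is small in terms of $n$. Then there are $Q\in O(n)$ and $b\in\R^n$ such that $|u(x)-Qx-b|\le C\ep$ outside a subset of $B_1$ of measure at most $C\eta$.
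\end{lemma}

\begin{proof}
Let $S(x)$ be the set of $y\in B_1$ for which \eqref{pairs} fails, and let $\rho=1/(8n)$. By Chebyshev's inequality, $|S(x)|\le2\eta/|B_\rho|$ for all $x$ outside a set of measure at most $|B_\rho|/2$. As $\eta$ is small, we can successively choose points with this property such that
\[
x_0\in B_\rho,\qquad x_k\in\big(\tfrac12e_k+B_\rho\big)\setminus\bigcup_{j<k}S(x_j)\quad(k=1,\dots,n).
\]
The set $S=\bigcup_kS(x_k)$ has measure at most $C\eta$. It contains none of the $x_k$, since \eqref{pairs} is symmetric in $x$ and $y$.

Let $X$ and $Y$ be the matrices with columns $x_k-x_0$ and $u(x_k)-u(x_0)$. Then $|X-\frac12I|\le\frac14$, so $|X^{-1}|\le C$. For $x\in B_1\setminus S$, the map $u$ changes the squared distances between $x,x_0,\dots,x_n$ by $O(\ep)$. By polarization,
\begin{equation}\label{polar}
Y^T(u(x)-u(x_0))=X^T(x-x_0)+O(\ep).
\end{equation}
Taking $x=x_1,\dots,x_n$ gives $Y^TY=X^TX+O(\ep)$. By polar decomposition, $YX^{-1}=Q+O(\ep)$ for some $Q\in O(n)$. Multiplying \eqref{polar} by $X^{-T}$ and using $|u(x)-u(x_0)|\le6$, we get $Q^T(u(x)-u(x_0))=x-x_0+O(\ep)$ for all $x\in B_1\setminus S$.
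\end{proof}

\end{document}
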